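\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{cnst}[thm]{Construction}
\newtheorem{alg}[thm]{Algorithm}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\ED}{ED}
\DeclareMathOperator{\LCS}{LCS}
\DeclareMathOperator{\bit}{bit}
\DeclareMathOperator{\Syn}{Syn}

\begin{document}
\title{Binary Linear Codes Against Adversarial Insertions and Deletions:
High Noise and Near-Optimal Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct binary linear codes against adversarial insertion-deletion
(insdel) errors, at both ends of the trade-off between rate and noise.

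First, we give explicit binary linear codes of positive rate that efficiently
correct a $0.373$ fraction of insdel errors. The explicit codes of Con, Shpilka,
and Tamo reach $1/54$, and random linear codes cannot pass $0.212$. This answers
a question of Cheng, Guruswami, Haeupler, and Li, who asked whether linear codes
can do much better than random coding.

Second, for all $n$ and $t$ we give explicit binary linear codes of dimension
$n/2-O(t\log^2(n/t))$ that efficiently correct $t$ insdel errors. For
$t=\delta n$, the gap to rate $1/2$ drops from about $\delta^{1/3}$ to
$O(\delta\log^2(1/\delta))$. A randomized construction, also efficiently
decodable, has gap $O(\delta\log(1/\delta))$, which is optimal up to a constant
factor.
\end{abstract}

\section{Introduction}

When a channel substitutes or erases symbols, little is lost by insisting that
the code be linear. Most of the best known codes are linear, and they come with a
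short description and a fast encoder.

The picture changes when the channel inserts and deletes symbols. A linear code
that corrects a single deletion has rate at most about $1/2$ \cite{AGFC07},
whereas general codes have rate close to $1$. Asymptotically good linear insdel
codes were found only in \cite{CGHL21}, and the first explicit ones with
moderate parameters are due to Con, Shpilka, and Tamo \cite{CST22}.

Over the binary field two basic questions have remained open. How much noise can
a linear code of positive rate tolerate? How fast can the rate of an efficient
linear code approach $1/2$ as the noise tends to zero? This paper addresses both.

\subsection{Basic definitions and notation}

Logarithms are to base $2$, $h$ is the binary entropy function, and positions are
numbered from $0$. We write $x[p,p')$ for $x_p\cdots x_{p'-1}$. The edit distance
$\ED(x,y)$ is the least number of insertions and deletions that turn $x$ into
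$y$, and $\LCS(x,y)$ is the length of a longest common subsequence. We have
$\ED(x,y)=|x|+|y|-2\LCS(x,y)$. Hence a code of length $n$ corrects $t$ insdel
errors if and only if $\LCS(x,y)<n-t$ for all distinct codewords $x,y$.

A \emph{path} between $x$ and $y$ is a walk on pairs of positions $(p,p')$, with
steps $(1,0)$, $(0,1)$ and $(1,1)$. A step $(1,1)$ is a \emph{match}, and it is
allowed only if $x_p=y_{p'}$. A path may start and end anywhere. We write $M$ for
its number of matches, and $X,Y$ for its advance in the two words. The largest
possible $M$ is $\LCS(x,y)$. If each word is cut into $N$ intervals, then the path
splits into at most $2N$ consecutive \emph{pieces}, at most one for each pair of
intervals.

\subsection{Previous results}

The benchmark for linear codes is the following existence theorem.

\begin{thm}[\cite{CGHL21}]
There are linear codes over $\F_q$ of rate $(1-\delta)/2-h(\delta)/\log q$ that
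correct a $\delta$ fraction of insdel errors.
\end{thm}

These codes are random, and no efficient decoder is known for them. The same
paper proves the half-Singleton bound, which limits the rate to
$(1-\delta)/2+o(1)$. Over large fields, random Reed--Solomon and algebraic
geometry codes approach it \cite{CGLZ24,VHT26}.

\paragraph{High noise.}
The binary codes of \cite{CST22} have rate $(1-54\delta)/1216$ and efficiently
correct a fraction $\delta<1/54$ of deletions. A random linear code cannot correct
more than a $0.212$ fraction, since two random words have a common subsequence of
relative length $0.788$ with high probability \cite{Lue09}. Nonlinear codes do
much better. Bukh and Guruswami reached $1/3$ \cite{BG16}, and Bukh, Guruswami,
and H{\aa}stad reached $\sqrt2-1\approx0.414$ \cite{BGH17}. No binary code of
positive rate comes arbitrarily close to $1/2$ \cite{GHL21}. The authors of
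\cite{CGHL21} asked whether linear codes can also beat random coding by a wide
margin, and the best possible fraction is listed as an open problem in
\cite{CJLWZ23}.

\paragraph{High rate.}
Cheng, Jin, Li, Wei, and Zheng \cite{CJLWZ23} gave explicit binary linear codes of
rate $1/2-\eps$ that efficiently correct an $\Omega(\eps^3/\log(1/\eps))$ fraction
of insdel errors. Gross, Con, and Yaakobi \cite{GCY25} obtained rate
$1/2-2\sqrt\delta-\eps$ over fields of size $\Theta(\eps^{-4})$, and asked for an
improvement in the binary case.

\subsection{Our results}

Our first theorem shows that linearity is compatible with very high noise.

\begin{thm}\label{thm:noise}
There is an explicit family of binary linear codes, with rate bounded away from
zero, that can be decoded in polynomial time from a $0.373$ fraction of
adversarial insdel errors.
\end{thm}

To our knowledge, no binary linear codes of positive rate that beat random codes
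were known before, even non-explicitly. The rate in Theorem~\ref{thm:noise} is an
extremely small constant. The next two theorems concern high rates.

\begin{thm}\label{thm:explicit}
For all $1\le t\le n/2$ there is a binary linear code of length $n$ and dimension
at least $n/2-O(t\log^2(n/t))$ that corrects $t$ adversarial insdel errors. The
construction and the decoder are deterministic and run in time $\poly(n)$,
uniformly in $t$.
\end{thm}

At rate $1/2-\eps$ these codes correct an $\Omega(\eps/\log^2(1/\eps))$ fraction of
errors.

\begin{thm}\label{thm:random}
Fix $0<\delta<1/200$. For infinitely many $n$, a randomized polynomial-time
algorithm outputs, with probability at least $1-1/n$, a binary linear code of
length $n$ and rate at least $1/2-2h(\delta)-70\delta$. The code comes with a
polynomial-time decoder that corrects every pattern of $\delta n$ insdel errors.
\end{thm}

Every binary linear code that corrects $t\ge5$ errors has dimension at most
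$n/2-\Omega(t\log(n/t))$ (Proposition~\ref{prop:upper}). So the best rate of
efficiently decodable binary linear codes is $1/2-\Theta(\delta\log(1/\delta))$.

Two gaps remain. We do not determine the exact noise threshold, and our
deterministic high-rate construction is one logarithmic factor from optimal.

\subsection{Proof idea}

\paragraph{High noise.}
Words that oscillate at very different scales have no long common subsequence
\cite{BM14}. The codes of \cite{BG16,BGH17} exploit this by giving each inner
codeword its own scale. A linear code cannot do so, because typical codewords have
the same run structure. We give each \emph{location} its own scale instead. This
handles paths that compare different locations. A path that compares each location
with itself sees only the Hamming agreement, which is $1/2$.

The difficulty lies in paths that alternate between the two behaviors, using short
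detours to exploit the common run structure. We therefore build the runs
gradually. As one zooms in on a position, the local bias of the codeword performs
a random walk with tiny steps, until it reaches $\pm1$. A path can leave the
diagonal at any stage of this walk, but it then loses the benefit of all later
stages. Its best strategy solves an optimal stopping problem, and we bound its
value by a martingale. To pass $1/3$ we also use the ``dirty runs'' of
\cite{BGH17}: scales are ordered in one direction until the bias reaches $3/10$,
and in the opposite direction afterwards.

\paragraph{High rate.}
We use a rate-$1/2$ code in which every odd bit is a sum of recent even bits, with
coefficients given by the binary digits of its address. Very few words are legal
at two different addresses, so a single linear hash separates all of them. This
lets us run the hierarchical document exchange protocol of
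\cite{IMS05,CJLW18,Hae19} with a fixed linear hash. Its deterministic versions
choose the hash according to the message, which a linear code cannot do.

\paragraph{Labels.}
As in \cite{CJLWZ23}, the inner code changes from block to block. It is selected
by a self-matching string in the sense of \cite{HS17}.

\begin{lemma}\label{lem:labels}
In time $\poly(N,\Lambda)$ one can compute labels
$\sigma_0,\dots,\sigma_{N-1}\in\{0,\dots,8\Lambda^2-1\}$ with the following
property. Take any sequence of pairs $(i,j)$, nondecreasing in both coordinates,
with $i\ne j$ and $\sigma_i=\sigma_j$. Then there are sets $I,J$ with
$|I|+|J|\le2N/\Lambda$ such that every pair has $i\in I$ or $j\in J$.
\end{lemma}

\begin{proof}
Let $k=\lceil N/\Lambda\rceil$. Count the sequences $i_1<\dots<i_k$,
$j_1<\dots<j_k$ with $i_s<j_s$ and $\sigma_{i_s}=\sigma_{j_s}$ for all $s$. For
random labels the expected count is at most
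$\binom Nk^2(8\Lambda^2)^{-k}\le(e^2/8)^k<1$. Once a prefix of the labels is fixed,
the probability of a sequence is a product over its pairs. So the conditional
expectation can be computed by dynamic programming, and we can fix the labels one
at a time to make the count zero. Now view the pairs in the statement as edges of
a bipartite graph. A matching in it is strictly increasing in both coordinates, so
it has at most $2(k-1)$ edges. K\H{o}nig's theorem gives the cover.
\end{proof}

\subsection{Organization of the paper}

Section~\ref{sec:noise} proves Theorem~\ref{thm:noise} and
Section~\ref{sec:explicit} proves Theorem~\ref{thm:explicit}.
Section~\ref{sec:optimal} proves Theorem~\ref{thm:random} and the matching bound.

\section{Binary Linear Codes for High Noise}\label{sec:noise}

Throughout this section,
\[
\beta=3/10,\qquad V=0.6267,\qquad \eps=\eta=10^{-6}.
\]
Consider the simple random walk on $\{0,\eta,2\eta,\dots,1\}$ that starts at $0$
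and is reflected at $0$. Choose $d_0$ so that it reaches $1$ within $d_0$ steps
with probability at least $1-\eps$, and put $\xi=\eps/d_0$. Let $S=8/\eps^2$. The
constant $K\ge1$ will be dictated by the outer code.

\subsection{The inner codes}

\begin{cnst}\label{cnst:tree}
We build $S$ trees whose nodes are intervals. The roots are $S$ consecutive
intervals of equal length. Each node has a \emph{weight}
$a\in\{0,\eta,\dots,1\}$ and a linear form $\ell$ on $\F_2^K$. A root has weight
$0$ and form $0$.

A node of weight $1$ or of depth $d_0$ is a leaf. Every other node is split into
children of equal length, whose number is a multiple of $2^K$.
\begin{itemize}
\item If $a>0$, the children inherit $\ell$, and their weights alternate between
$a-\eta$ and $a+\eta$.
\item If $a=0$, the children have weight $\eta$, and their forms run cyclically
through all $2^K$ linear forms.
\end{itemize}
A node is \emph{early} if it and all its ancestors have weight less than $\beta$.
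Otherwise it is \emph{late}. A \emph{gate} is a late node with an early parent, so
it has weight $\beta$. Let $\gamma(\nu)$ be $2^K+2$ times the length of a child of
$\nu$, and let $\gamma(\nu)=0$ for a leaf.

Nodes are split one at a time. As long as some early node remains to be split, we
split the rightmost one. After that we always split the leftmost node that remains
to be split. When $\nu$ is split, we give it so many children that
\begin{equation}\label{eq:rule}
\gamma(\nu)\le\xi\lambda/Z^2,
\end{equation}
where $Z$ is the number of nodes present before the split and $\lambda$ is the
least of their lengths. The process ends because the depth is bounded. Finally we
rescale so that all lengths are integers, and let $A$ be the length of a root.

For $u\in\F_2^K$, the word $C_\sigma(u)\in\F_2^A$ is read off tree $\sigma$. A leaf
of weight $1$ is filled with the bit $\ell(u)$. The other leaves are \emph{blank}
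and are filled with $0$.
\end{cnst}

Each $C_\sigma$ is linear. The weights above a uniformly random position follow
the random walk, so at most an $\eps$ fraction of each tree is blank. \emph{Until
Section~\ref{sec:outer}, blank positions may not be matched, and they do not count
as occurrences of either bit.}

For a node $\nu$ with weight $a$ and form $\ell$, define
\[
b(\nu,u)=(-1)^{\ell(u)}a,\qquad f_s(\nu,u)=\frac{1+(-1)^sb(\nu,u)}2\quad(s=0,1).
\]
The value of $b$ at a child is within $\eta$ of its value at the parent. If
$u\ne0$, then the average of $b$ over any $2^K$ consecutive children equals its
value at the parent.

\begin{claim}\label{clm:equi}
Let $u\ne0$, and let $I$ be a subinterval of $\nu$ of length $Y$.
\begin{enumerate}
\item The encoding of $u$ has at most $f_s(\nu,u)Y+\gamma(\nu)$ occurrences of the
bit $s$ in $I$.
\item If $\nu$ is early or a gate, then the gates whose form has value $s$ at $u$
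cover at most $\frac12(1+(-1)^sb(\nu,u)/\beta)Y+\gamma(\nu)$ of $I$.
\item If $\nu$ is not a leaf and $G$ is an affine function of $b(\cdot,u)$ with
values in $[0,1]$, then
$\sum_{\nu'}G(\nu')|I\cap\nu'|\le G(\nu)Y+\gamma(\nu)$, where the sum is over the
children of $\nu$.
\end{enumerate}
\end{claim}

\begin{proof}
The first two bounds are immediate for a leaf, and the second is immediate for a
gate. By averaging over children and induction, both hold for $I=\nu$ without the
term $\gamma(\nu)$. A general $I$ consists of groups of $2^K$ consecutive children
and a remainder of length at most $\gamma(\nu)$. All three bounds follow.
\end{proof}

\subsection{Paths between different nodes}

In this subsection $\nu$ and $\nu'$ are distinct siblings or distinct roots, of
length $c$, and $\nu$ is to the left of $\nu'$. We encode $u\ne0$ on $\nu$ and
$v\ne0$ on $\nu'$. We consider a path with $M$ matches that advances $X$ in $\nu$
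and $Y$ in $\nu'$.

If the two nodes have a late parent, let $\Omega=\{\nu'\}$. Otherwise let $\Omega$
be the set of gates in the subtree of $\nu'$, which may be $\nu'$ itself. Let
$Y_\omega$ be the advance of the path inside $\omega\in\Omega$.

\begin{lemma}\label{lem:sep}
Let $\mu\ge0$. Suppose that for each $\omega\in\Omega$ there are
$\theta_0,\theta_1\in[0,1]$ and $\varphi_\omega$ with
\[
\theta_0f_0(\nu,u)+\theta_1f_1(\nu,u)\le\mu
\quad\text{and}\quad
(1-\theta_s)f_s(\omega,v)\le\varphi_\omega\quad(s=0,1).
\]
Then $M\le\mu X+\sum_{\omega}\varphi_\omega Y_\omega+3\xi c$.
\end{lemma}

\begin{proof}
The positions of $\nu'$ outside the nodes of $\Omega$ are blank. Cut the path at
the boundaries of these nodes and of the leaves of $\nu$. Consider a piece, with
parameters $M',X',Y'$, between a leaf filled with $s$ and a node $\omega$. We have
$M'\le X'$, and $M'\le f_s(\omega,v)Y'+\gamma(\omega)$ by Claim~\ref{clm:equi}.
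Taking a convex combination,
\[
M'\le\theta_sX'+\varphi_\omega Y'+\gamma(\omega).
\]
Let $R$ be the number of leaves of $\nu$, and let $X_\omega$ be the advance in
$\nu$ while the path is in $\omega$. Summing over the leaves and applying
Claim~\ref{clm:equi} to $\nu$, we find that $\omega$ contributes at most
$\mu X_\omega+\varphi_\omega Y_\omega+2\gamma(\nu)+R\gamma(\omega)$ matches.

We now use the order of splitting. All nodes of $\Omega$ were present when $\nu$
was split, so \eqref{eq:rule} gives $|\Omega|\gamma(\nu)\le\xi c$. All leaves of
$\nu$ and all nodes of $\Omega$ were present when $\omega$ was split, so
$R\gamma(\omega)\le\xi c/|\Omega|$. Both bounds are trivial if the node in question
is a leaf. Summing over $\omega$ completes the proof.
\end{proof}

\begin{lemma}\label{lem:far}
If $\nu,\nu'$ are roots or children of a root, then
$M\le(V/2+\eta)(X+Y)+3\xi c$.
\end{lemma}

\begin{proof}
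At a gate the two values $f_s(\omega,v)$ are $0.65$ and $0.35$. Take
$\varphi_\omega=V/2$ and $\theta_s=1-V/(2f_s(\omega,v))\in[0,1]$. Then
$(\theta_0+\theta_1)/2=1-V/0.91<V/2$. Since $f_s(\nu,u)\le(1+\eta)/2$,
Lemma~\ref{lem:sep} applies with $\mu=V/2+\eta$.
\end{proof}

From now on let $u\ne v$. For a node $\tau$ of weight $a$, put $B=\beta$ if $\tau$
is early and $B=a$ if $\tau$ is late. Define
\[
\mu(\tau)=\frac{B(1-a)}{1+B},\qquad G(\tau)=V+(1-V)\,b(\tau,u+v).
\]
Both quantities are symmetric in $u,v$, and they change by at most $\eta$ from a
parent to a child. Also $0\le\mu(\tau)\le3/13<2V-1\le G(\tau)\le1$. The function
$G$ is the martingale mentioned in the introduction.

\begin{lemma}\label{lem:stop}
If $\nu,\nu'$ are children of $\tau$, then
\[
M\le\mu(\tau)X+\big(G(\tau)-\mu(\tau)\big)Y+4\eta(X+Y)+5\xi c.
\]
\end{lemma}

\begin{proof}
Let $a,\ell,B,\mu$ be the data of $\tau$. Put $p=\frac{1+a}2$, $q=\frac{1-a}2>0$,
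$P=\frac{1+B}2$ and $\chi=(-1)^{\ell(u+v)}$, so that $\mu=qB/P$. For a bit $s$ let
$\theta(s)=\mu/f_s(\tau,u)\le B/P\le1$ and $\varphi(s)=P(1-\theta(s))$. Since
$f_s(\tau,u)$ equals $p$ for $s=\ell(u)$ and $q$ otherwise,
\[
\varphi(s)=\begin{cases}1-P+Ba/p&\text{if }s=\ell(u),\\ 1-P&\text{otherwise.}\end{cases}
\]

Assign a bit $s$ to each $\omega\in\Omega$. If $\tau$ is late, take $s=\ell(v)$. If
$\tau$ is early, take the value at $v$ of the form of $\omega$. In both cases
$f_s(\omega,v)\le P+\eta/2$ and $f_{1-s}(\omega,v)\le1-P+\eta/2$. So
Lemma~\ref{lem:sep} applies with $\theta_s=\theta(s)$, $\theta_{1-s}=0$,
$\varphi_\omega=\varphi(s)+\eta/2$, and $\mu+\eta/2$ in place of $\mu$.

If $\tau$ is late, then $B=a$ and $\varphi(\ell(v))=1-P+a(B+\chi a)/(1+a)$. If
$\tau$ is early, apply Claim~\ref{clm:equi}(2) to $\nu'$. The gates that were
assigned $\ell(u)$ account for at most
$\frac12(1+\chi a/\beta+\eta/\beta)Y+\xi c$ of the advance, and the other gates for
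at most $\frac12(1-\chi a/\beta+\eta/\beta)Y+\xi c$. In both cases we obtain
\[
M\le\mu X+(F_\chi-\mu)Y+4\eta(X+Y)+5\xi c,
\]
where
\[
F_\chi=\frac{B(1-a)}{1+B}+\frac{1-B}2+\frac{a(B+\chi a)}{1+a}.
\]
It remains to check that $F_\chi\le G(\tau)=V+\chi(1-V)a$.

\emph{Late $\tau$.} Here $B=a$. We have $F_{+1}=(1+a)/2\le V+(1-V)a$. Moreover
\begin{equation}\label{eq:square}
\frac58-\frac38a-F_{-1}=\frac{(1-3a)^2}{8(1+a)}\ge0,
\end{equation}
which suffices because $V\ge5/8$.

\emph{Early $\tau$.} Here $B=3/10$. With $w=1/(1+a)$,
\[
\frac{F_{-1}+a}{1+a}=-\frac3{13}+\frac{549}{260}w-\frac{13}{10}w^2
\le-\frac3{13}+\frac5{26}\Big(\frac{549}{260}\Big)^2=0.62665\ldots<V .
\]
This is the case $\chi=-1$. Finally $F_{+1}-F_{-1}=2a^2/(1+a)\le2(1-V)a$, since
$a/(1+a)\le3/13$. This gives the case $\chi=+1$.
\end{proof}

\subsection{Paths inside a node}

Now encode both $u$ and $v$ on the same node. For a path between the two
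encodings, let $X^-$ be the increase of $\min(p,p')$ along the path, and $X^+$ the
increase of $\max(p,p')$. Thus $X^-+X^+=X+Y$, and $X^+-X^-$ is the change in the
\emph{offset} $|p-p'|$.

\begin{prop}\label{prop:diag}
Let $u,v$ be distinct and nonzero, and let $\tau$ be a node of depth $d$. Every
path inside $\tau$ satisfies
\[
M\le\mu(\tau)X^-+\big(G(\tau)-\mu(\tau)\big)X^++6\eta(X^-+X^+)+13(d_0-d)\xi|\tau|.
\]
\end{prop}

\begin{proof}
We use induction from the leaves. A leaf admits matches only if it has weight $1$
and $\ell(u)=\ell(v)$. In that case $\mu=0$, $G=1$ and $M\le X^+$.

Let $\tau$ have children of length $c$, and write $\mu=\mu(\tau)$. Cut the path
into pieces along the children. A piece is \emph{diagonal} if it lies in the same
child in both words. The \emph{leading child} of a piece is the one further to the
right. For a piece with leading child $\nu'$, put
\[
T=\mu X^-+\big(G(\nu')-\mu\big)X^+,
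\]
where $X^\pm$ now refer to that piece.

In a non-diagonal piece, $X^-$ is the advance in the left child and $X^+$ is the
advance in the right child. By Lemma~\ref{lem:stop} and $|G(\tau)-G(\nu')|\le\eta$,
such a piece has at most
\begin{equation}\label{eq:off}
T+5\eta(X^-+X^+)+5\xi c
\end{equation}
matches. By induction and $|\mu(\nu')-\mu|\le\eta$, a diagonal piece has at most
\begin{equation}\label{eq:on}
T+6\eta(X^-+X^+)+\eta|X^+-X^-|+13(d_0-d-1)\xi c
\end{equation}
matches.

The term $|X^+-X^-|$ in \eqref{eq:on} is at most the sum of the offsets at the two
ends of the piece. Consider the part of the path between two consecutive diagonal
pieces. Some boundary between children is at or after both of its starting
positions, and at or before both of its final positions. Hence its $X^-$ is at
least its initial offset, and its $X^+$ is at least its final offset. The two
offsets not covered in this way are at most $c$ each. So the terms $|X^+-X^-|$ add
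up to at most $2c$ plus the total of $X^-+X^+$ over the non-diagonal pieces. This
raises the coefficient in \eqref{eq:off} from $5\eta$ to $6\eta$.

The position $\max(p,p')$ sweeps a subinterval of $\tau$, always within the leading
child. By Claim~\ref{clm:equi}(3), applied to $u+v\ne0$, the terms $T$ add up to at
most $\mu X^-+(G(\tau)-\mu)X^++\gamma(\tau)$ for the whole path. There are at most
$2|\tau|/c$ pieces, and $c\le\gamma(\tau)\le\xi|\tau|$. So the new additive errors
total at most $(10+2+1)\xi|\tau|$.
\end{proof}

\begin{cor}\label{cor:inner}
Let $u,v\ne0$ and $(\sigma,u)\ne(\sigma',v)$. Every path between $C_\sigma(u)$ and
$C_{\sigma'}(v)$ satisfies $M\le(V/2+6\eps)(X+Y)+20\eps A$.
\end{cor}

\begin{proof}
For $\sigma\ne\sigma'$ this is Lemma~\ref{lem:far}. For $\sigma=\sigma'$, cut the
path along the children of the root. Apply Lemma~\ref{lem:far} to the pieces before
the first diagonal piece and after the last one, or to all pieces if none is
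diagonal. The additive errors total at most $6\xi A$. The remaining part of the
path has offset at most $\xi A$ at both ends, so $|X^+-X^-|\le\xi A$. Since $G=V$
at a root, Proposition~\ref{prop:diag} bounds its matches by
$(V/2+6\eta)(X+Y)+\xi A+13\eps A$.
\end{proof}

\subsection{Construction of our code}\label{sec:outer}

For some constant $K$ there is an explicit family of $\F_2$-linear codes
$\cC_{\rm out}\subseteq(\F_2^K)^N$ with rate bounded away from zero and relative
distance at least $1-\eps$, for which all codewords that agree with a given word in
$\eps N$ places can be listed in polynomial time. This is standard. Concatenate a
Reed--Solomon code of rate $\eps^3/32$ with a greedily constructed linear code over
$\F_{2^K}$ of logarithmic length and relative distance $1-\eps^2/16$. The Johnson
bound gives inner lists of size $4/\eps$ at agreement $\eps/2$, and the algorithm of
\cite{GS99} recovers the outer codewords from these lists.

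\begin{cnst}\label{cnst:noise}
Take the labels of Lemma~\ref{lem:labels} with $\Lambda=1/\eps$. For
$\mathbf u\in(\F_2^K)^N$ let
\[
E(\mathbf u)=C_{\sigma_0}(u_0)\circ\dots\circ C_{\sigma_{N-1}}(u_{N-1}).
\]
The code is $E(\cC_{\rm out})$. It is linear and has length $n=NA$.
\end{cnst}

\begin{prop}\label{prop:lcs}
If $\mathbf u,\mathbf v$ have no zero symbol and agree in $\alpha N$ places, then
$\LCS(E(\mathbf u),E(\mathbf v))\le(V+\alpha+56\eps)n$.
\end{prop}

\begin{proof}
Take an optimal path and cut it along the blocks. At most $2\eps n$ matches use a
blank position. Replace each of them by two non-matching steps.

Consider the pieces between blocks $i,j$ with $(\sigma_i,u_i)=(\sigma_j,v_j)$.
Those with $i=j$ contain at most $\alpha n$ matches. By Lemma~\ref{lem:labels},
those with $i\ne j$ are covered by $2\eps N$ blocks, so they contain at most
$2\eps n$ matches. Corollary~\ref{cor:inner} applies to all other pieces, and
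bounds their matches by $(V+12\eps)n+2N\cdot20\eps A$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:noise}}

Let $\delta=0.373$, so that $1-\delta=V+300\eps$. A nonzero
$\mathbf u\in\cC_{\rm out}$ has at most $\eps N$ zero symbols. Let
$\tilde{\mathbf u}$ be obtained by replacing them with a fixed nonzero symbol.

\paragraph{Distance and rate.}
If $\mathbf u\ne\mathbf v$ are nonzero codewords of $\cC_{\rm out}$, then
$\tilde{\mathbf u},\tilde{\mathbf v}$ agree in at most $3\eps N$ places.
Proposition~\ref{prop:lcs} gives
$\LCS(E(\mathbf u),E(\mathbf v))\le(V+61\eps)n<(1-\delta)n$. By
Claim~\ref{clm:equi}(1), $E(\mathbf u)$ has at most $(1/2+2\eps)n$ zeros, which
handles the comparison with the zero codeword. So the code corrects $\delta n$
errors. In particular $E$ is injective on $\cC_{\rm out}$. Since $A$ is a constant,
the rate is bounded away from zero.

\paragraph{Decoding.}
We follow the outline of the high-noise decoder in \cite{CJLWZ23}. Given $y$, use
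dynamic programming to find a sequence $\mathbf v$ of nonzero symbols that
minimizes $\ED(E(\mathbf v),y)$. List the codewords of $\cC_{\rm out}$ that agree
with $\mathbf v$ in at least $\eps N$ places, and add the zero codeword. Output the
listed codeword whose encoding is within edit distance $\delta n$ of $y$.

By the distance bound, it suffices to show that a transmitted $\mathbf u\ne0$ is
listed. We have $\ED(E(\tilde{\mathbf u}),y)\le(\delta+2\eps)n$, so the same bound
holds for $\mathbf v$. Hence
$\LCS(E(\tilde{\mathbf u}),E(\mathbf v))\ge(1-\delta-2\eps)n$. By
Proposition~\ref{prop:lcs}, $\tilde{\mathbf u}$ and $\mathbf v$ agree in at least
$242\eps N$ places. So $\mathbf u$ and $\mathbf v$ agree in more than $\eps N$
places. \qed

\section{Explicit Binary Linear Codes of High Rate}\label{sec:explicit}

Fix $1\le t\le n/2$. Let $\Lambda$ be the least power of two with $\Lambda\ge n/t$,
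and put
\[
N_0=\lceil n/\Lambda\rceil\le t,\qquad n^+=N_0\Lambda,\qquad m=3\log\Lambda+2.
\]
Cut $[0,n^+)$ into $N_0$ \emph{segments} of length $\Lambda$, and label them by
Lemma~\ref{lem:labels} with parameters $N_0,\Lambda$. The \emph{address} of
position $p$ is
\[
\vartheta(p)=\sigma_{\lfloor p/\Lambda\rfloor}\Lambda+(p\bmod\Lambda)<2^{m+1}.
\]
It has the same parity as $p$.

\subsection{The inner code}

Write $\bit_l(z)$ for the coefficient of $2^l$ in the binary expansion of $z$. The
code $\cC_{\rm in}$ consists of the words $x\in\F_2^{n^+}$ with $x_p=0$ for all even
$p\ge n-2m$, and
\[
x_p=\sum_{l=0}^{m-1}\bit_l\big(\lfloor\vartheta(p)/2\rfloor\big)\,x_{p-1-2l}
\qquad\text{for all odd }p.
\]
Negative positions are read as $0$. The dimension is at least $n/2-m$, and every
codeword vanishes from position $n$ on.

Say that $v\in\F_2^B$ \emph{fits} at address $c$, where $0\le c\le2^{m+1}-B$, if
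\[
v_k=\sum_{l=0}^{m-1}\bit_l\big(\lfloor(c+k)/2\rfloor\big)\,v_{k-1-2l}
\qquad\text{whenever $2m\le k<B$ and $c+k$ is odd.}
\]
If $x\in\cC_{\rm in}$ and $[p,p+B)$ lies in one segment, then $x[p,p+B)$ fits at
$\vartheta(p)$. A word is \emph{ambiguous} if it fits at two different addresses.

\begin{lemma}\label{lem:amb}
There are at most $2^{6m+2}$ ambiguous words of each length $B\le\Lambda$, and they
can be listed in time $2^{O(m)}$.
\end{lemma}

\begin{proof}
The words that fit at both $c$ and $c'\ne c$ form a subspace. It suffices to show
that its dimension is at most $4m$. Let $v$ be a nonzero member that vanishes on
its first $2m$ and last $2m$ positions, and let $k$ be its first nonzero position.
If $c+k$ or $c'+k$ is odd, then the check at $k$ gives $v_k=0$, a contradiction.

So write $c+k=2z$ and $c'+k=2z'$. Let $2^j$ be the largest power of two dividing
$z-z'$, so that $j<m$. Adding the two checks at position $k+1+2j<B$ gives
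\[
0=\sum_l\big(\bit_l(z+j)+\bit_l(z'+j)\big)\,v_{k+2j-2l}.
\]
The two bits agree for $l<j$ and differ for $l=j$. For $l>j$ we have
$v_{k+2j-2l}=0$. So again $v_k=0$, a contradiction.
\end{proof}

The \emph{levels} are the lengths $B=\Lambda,\Lambda/2,\dots,1$. Let $D_B$ be the
set of nonzero words $v+w$, where $v$ is ambiguous of length $B$, and $w$ is a
substring of length $B$ of a concatenation of two such words. Then
$|D_B|\le B\,2^{18m+6}$.

Let $Q=2^{20m+6}$. For $\alpha\in\F_Q$, the \emph{hash} of a word is
$v(\alpha)=\sum_kv_k\alpha^k$, as in \cite{KR87}. The words in all the sets $D_B$,
viewed as polynomials, have at most $2\Lambda^22^{18m+6}<Q$ roots in total. So in
time $2^{O(m)}=\poly(n)$ we can find $\alpha$ with
\begin{equation}\label{eq:alpha}
v(\alpha)\ne0\qquad\text{for every level $B$ and every $v\in D_B$.}
\end{equation}

\subsection{The outer code}

We need algebraic geometry codes of every length. See \cite{Sti09} for background.

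\begin{lemma}\label{lem:ag}
Let $r\ge4$ be a power of two and let $N,e\ge1$. In time $\poly(N,r)$ one can
compute a linear map $\Syn:\F_{r^2}^N\to\F_{r^2}^{s}$ with
$s\le2e+4+6N/(r-1)$. Every vector of weight at most $e$ can be recovered from its
image in time $\poly(N,r)$.
\end{lemma}

\begin{proof}
If $N\le r^2-r$, use a Reed--Solomon code. Otherwise we use the
Garcia--Stichtenoth tower $F_1\subset F_2\subset\cdots$ over $\F_{r^2}$
\cite{GS96}. The field $F_l$ has genus at most $r^l$. It has $(r-1)r^l$ rational
places that split completely in the tower, and a place $P_\infty$ that is totally
ramified. The extension $F_{l+1}/F_l$ is Galois of degree $r$, and its group acts
by translating the last coordinate. The evaluations of the spaces $L(kP_\infty)$
can be computed in polynomial time \cite{SAKSD01}.

Choose $l$ with $(r-1)r^l<N\le(r-1)r^{l+1}$. Then choose a subgroup $\Gamma$ of this
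Galois group such that $N'=(r-1)r^{l+1}/|\Gamma|$ lies in $[N,2N)$. The fixed field
of $\Gamma$ has $N'$ evaluation places. By the Hurwitz formula its genus is at most
$g=\lfloor1+N'/(r-1)\rfloor$. For $k<N'$, its space $L(kP_\infty)$ consists of the
functions in the space $L(k|\Gamma|P_\infty)$ of $F_{l+1}$ whose evaluations are
constant on the orbits of $\Gamma$. So it can be found by linear algebra.

Put $k=2e+3g$. If $k\ge N$, let $\Syn$ be the identity. Otherwise let $\Syn(v)$ list
the sums $\sum_iv_if(P_i)$, taken over $N$ of the places, for $f$ in a basis of
$L(kP_\infty)$. The basic algorithm of \cite{SV90} corrects $e$ errors from these
sums, using the spaces $L(k'P_\infty)$ with $k'\le k$.
\end{proof}

\subsection{Construction of our code}

At level $B$, cut $x$ into $N=n^+/B$ blocks $x^{(i)}=x[iB,(i+1)B)$. Let
$H_B(x)\in\F_Q^N$ be the vector of their hashes. Let $\Syn_B$ be the map of
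Lemma~\ref{lem:ag} with $r=\sqrt Q$ and $e=36t$.

\begin{cnst}\label{cnst:explicit}
The code consists of all $x\in\cC_{\rm in}$ with $\Syn_B(H_B(x))=0$ at every level
$B$. Only the first $n$ coordinates are transmitted.
\end{cnst}

\paragraph{Rate.}
All the constraints are $\F_2$-linear. Since $N\le t\Lambda$ and $r-1\ge\Lambda$,
each level imposes at most $82t\log Q=O(t\log\Lambda)$ of them. There are
$\log\Lambda+1$ levels, so the dimension is at least $n/2-O(t\log^2(n/t))$.

\medskip
Append $n^+-n$ zeros to the received word and call the result $y$. Suppose that
$H_B(x)$ is known. A \emph{parsing} at level $B$ assigns disjoint substrings
$y[q_i,q_i+B)$, in increasing order, to some of the blocks $i$. The substring
assigned to block $i$ must fit at $\vartheta(iB)$ and have hash $x^{(i)}(\alpha)$. A
\emph{link} is an index $i$ such that blocks $i$ and $i+1$ are both assigned and
$q_{i+1}=q_i+B$.

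\begin{alg}\label{alg:decode}
Set $z=0$. For $B=\Lambda,\Lambda/2,\dots,1$:
\begin{enumerate}
\item Recover $H_B(z)-H_B(x)$ from $\Syn_B(H_B(z))$, and so obtain $H_B(x)$. If
$B=1$, output $H_1(x)=x$.
\item Find a parsing with the largest number of links.
\item Let $z$ consist of the assigned substrings, with zeros in the unassigned
blocks.
\end{enumerate}
\end{alg}

\subsection{Analysis}

\begin{prop}\label{prop:parse}
If $\ED(x,y)\le t$ and Step~1 is correct at level $B$, then the word $z$ of Step~3
differs from $x$ in at most $18t$ blocks of length $B$.
\end{prop}

\begin{proof}
Fix a sequence of at most $t$ edits from $x$ to $y$. Call a substring of $y$
\emph{clean} if it comes from consecutive positions of $x$. Assigning every
undamaged block to its copy is a parsing, and each edit destroys at most two of its
links. So the parsing found in Step~2 has at least $N-1-2t$ links. We discard three
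kinds of links.
\begin{enumerate}
\item Links for which $y[q_i,q_i+2B)$ is not clean. Each edit affects at most two
links, so there are at most $2t$ of them. For every other link, let $p_i$ be the
position of $x$ from which this substring starts. The intervals $[p_i,p_i+B)$ are
disjoint and increasing.
\item Links for which $[p_i,p_i+2B)$ or $[iB,(i+2)B)$ is not inside one segment.
There are at most $3(t-1)$ of them.
\item Links with $p_i\ne iB$ and $\vartheta(p_i)=\vartheta(iB)$. The segments of
$iB$ and $p_i$ are then different and have equal labels. By
Lemma~\ref{lem:labels}, these links are covered by $2N_0/\Lambda$ segments. Each
segment accounts for at most $\Lambda$ links, so there are at most $2t$ of them.
\end{enumerate}
Let $L$ be the set of remaining links, so that $|L|\ge N-9t$. If $i\in L$ and
$p_i\ne iB$, then both halves of $x[p_i,p_i+2B)$ are ambiguous. Indeed, the first
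half fits at $\vartheta(iB)$ and at $\vartheta(p_i)$, and the second half fits at
these addresses plus $B$.

For $i\in L$ put $\pi(i)=\lceil p_i/B\rceil$. Block $\pi(i)$ lies inside
$[p_i,p_i+2B)$ and starts in $[p_i,p_i+B)$. So $\pi$ is injective, and
$|L\cap\pi(L)|\ge N-18t$. We show that $z^{(i)}=x^{(i)}$ for every $i\in L\cap\pi(L)$.

This is clear if $p_i=iB$. Otherwise $z^{(i)}$ is ambiguous. Write $i=\pi(j)$ with
$j\in L$. If $p_j=jB$, then $i=j$, contrary to $p_i\ne iB$. So $p_j\ne jB$, and
$x^{(i)}$ is a substring of a concatenation of two ambiguous words. Hence
$x^{(i)}+z^{(i)}\in D_B\cup\{0\}$. Its hash is zero by the definition of a parsing,
so \eqref{eq:alpha} gives $x^{(i)}=z^{(i)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
At the first level there are only $N_0\le t$ blocks, so Step~1 is correct. If it is
correct at level $B$, then by Proposition~\ref{prop:parse} the vectors $H_{B/2}(z)$
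and $H_{B/2}(x)$ differ in at most $36t$ places. So it is correct at level $B/2$ as
well, and the algorithm outputs $x$. Step~2 is a longest-path computation on the
pairs $(i,q_i)$. Since $Q=\poly(n)$, the construction and all the steps take time
$\poly(n)$.
\end{proof}

\section{The Optimal Rate for Small Noise}\label{sec:optimal}

We now separate two tasks. A list-recoverable outer code finds a short list of
candidates, and a few random parity checks provide the distance. This division of
labor is in the spirit of \cite{GI04}.

\begin{thm}[\cite{GR08,GW13}]\label{thm:frs}
For all $L\ge1$ and $\eps>0$, every large enough constant $s$ has the following
property. Let $Q>sN$ be a prime power, and consider the $s$-folded Reed--Solomon
code of rate $R$, which is an $\F_Q$-linear subspace of $(\F_Q^s)^N$. Given $N$ lists
of size at most $L$, one can find in time $\poly(Q)$ all the codewords that miss at
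most $(1-R-\eps)N$ of the lists.
\end{thm}

\subsection{Construction of our code}

\begin{cnst}\label{cnst:random}
Take $s$ from Theorem~\ref{thm:frs} for $L=\lceil2^{24}/\delta\rceil$ and
$\eps=\delta$, with $s$ a multiple of $64$. For a large integer $a$, put
\[
Q=2^a,\quad N=\lfloor(Q-1)/s\rfloor,\quad b=2as,\quad n=Nb,\quad t=\lfloor\delta n\rfloor.
\]
Let $\cC_{\rm out}\subseteq(\F_2^{b/2})^N$ be the folded Reed--Solomon code of
dimension $\lfloor(1-130\delta)sN\rfloor$ over $\F_Q$. Choose independent uniform
binary matrices $G_0,\dots,G_{N-1}$ of size $b\times b/2$, and $H$ of size
$\lceil(2h(\delta)+4\delta)n\rceil\times n/2$. Put
$G\mathbf u=G_0u_0\circ\dots\circ G_{N-1}u_{N-1}$. The code is
$\{G\mathbf u:\mathbf u\in\cC_{\rm out},\ H\mathbf u=0\}$.
\end{cnst}

\subsection{Analysis}

The next count adapts the argument of \cite[Claim 4.1]{CGHL21} to independent
blocks.

\begin{prop}\label{prop:dist}
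With probability at least $1-2^{-\delta n}$, all $\mathbf u\ne\mathbf v$ with
$H\mathbf u=H\mathbf v$ satisfy $\LCS(G\mathbf u,G\mathbf v)<n-t$.
\end{prop}

\begin{proof}
A violation gives an increasing matching $\Pi$ of $n-t$ pairs $(p,p')$ with
$(G\mathbf u)_p=(G\mathbf v)_{p'}$. Call block $i$ \emph{idle} if $u_i=v_i$ and $\Pi$
contains a pair $(p,p)$ inside block $i$. A \emph{witness} consists of $\Pi$, the set
of idle blocks, and the values $u_i,v_i$ on the other blocks. It determines
$\mathbf u-\mathbf v$. Call a pair of $\Pi$ \emph{retained} if neither of its
positions is in an idle block.

At most $2t$ pairs have exactly one position in an idle block. To see this, consider
the part of an idle block on one side of its pair $(p,p)$. Pairs can leave this part
from only one of the two words. So their number is at most the number of unmatched
positions of the other word in this part.

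Let $w$ be the number of nonzero vectors among the $u_i,v_i$ of the non-idle blocks.
Let $\Pi_u$ be the set of retained pairs $(p,p')$ for which $p$ lies in a block with
$u_i\ne0$. Define $\Pi_v$ in the same way, using $p'$ and $v_i$. Then
$|\Pi_u|+|\Pi_v|\ge bw-4t$.

The arrows $p\to p'$ of $\Pi$ form no cycle other than loops. So we can expose the
rows of the $G_i$ in an order in which $p'$ precedes $p$ whenever $p\ne p'$. Each
equation of $\Pi_u$ then holds with conditional probability $1/2$ when row $p$ is
exposed. For a loop this uses $u_i\ne v_i$. The opposite order does the same for
$\Pi_v$. So all retained equations hold with probability at most $2^{-(bw-4t)/2}$.

There are at most $2^{2h(\delta)n}$ matchings. There are at most $5^N$ ways to say
which blocks are idle and which vectors are nonzero, and then at most $2^{bw/2}$
choices of the vectors. Independently, $H(\mathbf u-\mathbf v)=0$ with probability at
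most $2^{-(2h(\delta)+4\delta)n}$. The union bound gives
$5^N2^{2t-4\delta n}\le2^{-\delta n}$ for large $a$.
\end{proof}

\begin{prop}\label{prop:lists}
With probability at least $1-2^{-b}$, for every $z\in\F_2^b$ there are at most
$2^{15}$ pairs $(i,u)$ with $u\ne0$ and $\LCS(G_iu,z)\ge b-b/64$.
\end{prop}

\begin{proof}
At most $\binom b{b/64}^22^{b/64}\le2^{b/4}$ words of length $b$ are this close to
$z$. View $(i,u)$ as a vector of $(\F_2^{b/2})^N$ supported on block $i$. Among more
than $2^{15}$ such vectors, some $16$ are linearly independent, and their encodings
are independent and uniform. Since $N\le2^{b/8}$, the union bound gives
$2^b(N2^{b/2})^{16}2^{-12b}\le2^{-b}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
Both propositions hold with probability at least $1-1/n$, and we assume that they do.
Then $G$ is injective on $\ker H$, so for large $a$ the rate is at least
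$1/2-2h(\delta)-70\delta$.

Pad the received word $y$ with zeros. Consider the windows $z$ of length $b$ that
start inside $y$ at a multiple of $b/128$. There are at most $256N$ of them. Put $u$
in the list of block $i$ if $u=0$, or if $\LCS(G_iu,z)\ge b-b/64$ for some window $z$.
Exhaustive search takes polynomial time, because $2^b=Q^{2s}$. The lists have total
size at most $2^{24}N$. Empty those of size greater than $L$, which number at most
$\delta N$.

Charge each edit to one block. All but $128\delta N$ blocks suffer at most $b/128$
edits. For such a block, take the last window that starts at or before its image in
$y$. This window contains all but at most $b/64$ of the symbols of the block, in
order. So the transmitted outer codeword misses at most $129\delta N$ lists, and
Theorem~\ref{thm:frs} finds it. By Proposition~\ref{prop:dist}, it is the only
candidate with $H\mathbf u=0$ and $\ED(G\mathbf u,y)\le t$.
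\end{proof}

\subsection{The matching bound}

For completeness we prove the converse. It combines sphere packing with the shifting
argument behind the half-Singleton bound \cite{AGFC07,CGHL21}.

\begin{prop}\label{prop:upper}
If a binary linear code $\cC$ of length $n$ and dimension $k$ corrects $t$ insdel
errors, where $1\le t<n$, then $k\le\frac n2-\frac12\log\binom ns$ with
$s=\lfloor(t-1)/4\rfloor$.
\end{prop}

\begin{proof}
For $x,y\in\cC$ and a word $e$ of weight $s$, map $(x,y,e)$ to
$(x+e)[1,n)+(y+e)[0,n-1)\in\F_2^{n-1}$. Let $(x,y,g)$ be the difference of two distinct
triples with the same image. Then $g$ has weight at most $2s$, so
$\LCS(x,y)\ge n-1-4s\ge n-t$. Hence $x=y$, and $x+g$ is a constant word.

If $x+g=0$, then $\LCS(x,0)\ge n-t$, so $x=y=g=0$, which is impossible. Thus $x+g$ is
the all-ones word. This cannot hold for all three differences among three triples. So
each image has at most two preimages, and $2^{2k}\binom ns\le2^n$.
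\end{proof}

\section{Open questions}

The largest fraction of insdel errors that binary linear codes of positive rate can
correct now lies between $0.373$ and a constant just below $1/2$. Inequality
\eqref{eq:square} is tight at $a=1/3$, so our analysis cannot pass $3/8$. It would be
interesting to know whether linear codes can reach the value $\sqrt2-1$ achieved by
nonlinear codes, or whether linearity has a price even at vanishing rate.

At the other end, the main question is to remove the extra logarithm from
Theorem~\ref{thm:explicit}, or the randomness from Theorem~\ref{thm:random}.

\end{document}
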